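\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bq}{{\bf q}}
\newcommand{\by}{{\bf y}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Exclusion statistics in the exact spectrum of a two-dimensional trapped Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ spin-$1/2$ fermions in a two-dimensional harmonic trap with an arbitrary short-range repulsion, hard discs included. No mean-field or local-density approximation is made. A short range forces the coupling $g=1/\ln(1/a)$ to be small, $a$ being the scattering length in oscillator units. We prove that, for every $N$ and every temperature, the exact partition function agrees to first order in $g$ with that of an ideal gas obeying fractional exclusion statistics. We also diagonalise the contact interaction between any two oscillator shells in closed form. This proves Hund's first rule at every $N$ for sufficiently short range. It also gives, to first order, the ground-state energy for every $N$ and all the one-quantum excitation energies of every closed shell. These results replace the quasi-particle spectrum proposed by Srivastava, Bhaduri, Law and Murthy, which fails at this order.
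\end{abstract}

\maketitle

\section{Introduction}

In Haldane's generalisation of the Pauli principle~\cite{Haldane}, each particle removes a fixed number $\alpha$ of one-body states from those open to the rest. The thermodynamics of such particles was worked out by Wu~\cite{Wu}, and the one-dimensional Calogero-Sutherland model realises it exactly~\cite{MS}. For two dimensions, Bhaduri, Murthy and Srivastava~\cite{BMS} argued that an ordinary short-range repulsion between fermions has the same effect. Srivastava, Bhaduri, Law and Murthy~\cite{SBLM} developed this idea for a harmonic trap. They derived the equivalence in the Thomas-Fermi (TF) approximation, checked the TF energy against Hartree-Fock (HF) calculations, and proposed by analogy a quasi-particle formula for the $N$-body levels. The formula could not be tested, because the true levels were unknown. The corresponding equivalence for bosons was also obtained in mean-field theory, and examined beyond it through two-body scattering~\cite{HLV}. Separately, Mashkevich~\cite{Mash} constructed a two-dimensional oscillator spectrum with exclusion statistics built in, leaving open which Hamiltonian might produce it.

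Several properties of the trapped gas have been found since. For closed shells the first-order ground-state energy is known~\cite{BvZ,YK,LSA}, and so is the absence of first-order splitting in the one-body levels~\cite{YK,ZBSB}. For open shells, Hund's rule has been seen in mean-field calculations~\cite{Ogren} and in numerical diagonalisation for a few particles~\cite{Rontani}. Excitation spectra have been obtained by diagonalising the first-order matrix numerically, again for a few particles~\cite{BH}. The rigorous results of Refs.~\cite{LSS,HSS} concern the energy density of the uniform gas, and do not resolve individual levels.

Our purpose is to establish the exclusion statistics for the many-body Hamiltonian itself, and to find its low-lying levels for arbitrary $N$. We first reduce the short-range problem to a finite matrix, with an error bound that is uniform in the potential. We then solve the two-body problem within any pair of shells, Eq.~(\ref{pair}). This solution gives the energy and spin of the ground state, Eq.~(\ref{gs}), and the whole first excited band of a closed shell, Eq.~(\ref{band}). Finally, a sum rule for the same solution shows that the partition function is that of Mashkevich's ideal gas, Eq.~(\ref{Z}). To our knowledge these four results are new. The many-body statements are exact to first order in $\alpha-1$. As we shall see, this is the leading order for every repulsive potential, however strong, as its range tends to zero.

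\section{The Many-body Problem in a Harmonic Trap}

\subsection{The Hamiltonian}

We set $\hbar$, the mass, the trap frequency and Boltzmann's constant equal to one. The Hamiltonian of $N$ spin-$1/2$ fermions is
\begin{equation}
H=H_0+\sum_{i<j}V_2(r_{ij}),\qquad H_0=\sum_i h_i,\qquad h=\tfrac12(p^2+r^2),
\end{equation}
with $\br_{ij}=\br_i-\br_j$. The shell $k=1,2,\dots$ of $h$ has energy $k$ and contains $k$ orbitals. We call their span ${\cal V}_k$, and write $\rho_k(\br)$ for the sum of their densities.

The potential $V_2\ge0$ is nonzero and vanishes beyond a range $R<1$. We take it to be bounded. None of our constants depends on the bound, so hard discs are covered by taking an increasing limit, under which the eigenvalues and the scattering length converge.

Let $f(r)>0$ be the regular solution of $\nabla^2f=V_2f$ with $f(1)=1$, and put $f=1$ for $r>1$. For $R\le r\le1$ we have
\begin{equation}
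f=1+g\ln r,\qquad g=\frac1{\ln(1/a)}\le\frac1{\ln(1/R)},
\end{equation}
where $a\le R$ is the scattering length. We define
\begin{equation}
\alpha=1+g,\qquad \epsilon=g+R^2 .
\end{equation}
Since $2\pi g=\int V_2f\,d^2r$, this $\alpha$ reduces to that of Ref.~\cite{SBLM} for a weak potential. Note that $\epsilon\to0$ as $R\to0$, whatever the strength of $V_2$.

The function $rf'(r)$ increases from $0$ to $g$ on $(0,1)$. Hence
\begin{equation}
0\le f'\le g/r,\qquad 0\le1-f\le g\ln(1/r)\qquad(r<1).
\label{fb}
\end{equation}
An integration by parts gives, for any test function $u$,
\begin{equation}
\int(\nabla f\cdot\nabla u+V_2fu)\,d^2r=g\oint_{r=1}u .
\label{scat}
\end{equation}
The function $\tau=f'^2+V_2f^2$ equals $g^2/r^2$ for $R<r<1$, and therefore obeys
\begin{equation}
\int\tau\,d^2r=2\pi g,\qquad \int r^2\tau\,d^2r\le2\pi g\epsilon .
\label{tau}
\end{equation}

\subsection{The zero-range limit}

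Let the integer $E$ be an eigenvalue of $H_0$. Let $W$ be the restriction to its eigenspace of
\begin{equation}
2\pi\sum_{i<j}\delta(\br_{ij})=2\pi\int \hat n_\up(\br)\,\hat n_\dn(\br)\,d^2r ,
\label{W}
\end{equation}
where $\hat n_\sigma$ is the density operator of spin $\sigma$. In what follows $C$ stands for $cE^\kappa$, with numerical constants $c,\kappa$ that may change from line to line but do not depend on $N$, $E$ or $V_2$. The symbol $O(x)$ denotes a quantity bounded by $Cx$. Powers of $N$ can be absorbed in $C$, since $N\le E$.

We show that, if $Cg\le1$, the eigenvalues of $H$ that emerge from $E$ are
\begin{equation}
E_j=E+g\,W_j+O(g\epsilon),
\label{red}
\end{equation}
where $W_j$ are the eigenvalues of $W$. The same holds within each sector of total spin and angular momentum, since every step below respects these symmetries. Ordinary perturbation theory does not apply to a strong $V_2$, so we use a Jastrow factor, as is customary for dilute gases~\cite{LY,LSS}. Matrix elements of $H$ are understood as quadratic forms.

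Let ${\cal L}$ be the span of the eigenstates of $H_0$ with energy at most $E$, and let $\phi\in{\cal L}$ be normalised. Mehler's formula gives
\[
\sum_{k\le E}\rho_k\le e\sum_ke^{-k/E}\rho_k\le \frac{e}{2\pi\sinh(1/E)}\le E .
\]
By the Schwarz inequality, $|\phi|^2\le E\int|\phi|^2d^2r_i$ for each $i$. Applying this to one or two coordinates, we get for $u_1,u_2\ge0$ and distinct pairs $ij$, $kl$,
\begin{equation}
\int|\phi|^2u_1(\br_{ij})\le C\!\int\! u_1,\qquad
\int|\phi|^2u_1(\br_{ij})u_2(\br_{kl})\le C\!\int\! u_1\!\int\! u_2 .
\label{B}
\end{equation}
The first and second derivatives of $\phi$ obey the same bounds, because a derivative adds at most one quantum and multiplies the norm by at most $C$. In particular, the probability density $P_{ij}(\br)$ of $\br_{ij}$ is $O(1)$, together with its second derivatives. Its angular average is thus $P_{ij}(0)+O(r^2)$.

Put $F=\prod_{i<j}f(r_{ij})$, and let $F_{ij}$ be the same product without the factor $f(r_{ij})$. Both $1-F^2$ and $1-F_{ij}^2$ lie between zero and the sum of $2(1-f)$ over their factors. Equations (\ref{fb}) and (\ref{B}) then give $\|F\phi\|^2=1+O(g)$. We also have the identity
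\begin{equation}
\langle F\phi|H-E|F\phi\rangle={\rm Re}\langle F^2\phi|H_0-E|\phi\rangle
+\int\Big(\tfrac12|\nabla F|^2+F^2\sum_{i<j}V_2(r_{ij})\Big)|\phi|^2 .
\label{id}
\end{equation}
The bracket equals $\sum_{i<j}\tau(r_{ij})F_{ij}^2$, apart from cross terms bounded by products $f'(r_{ij})f'(r_{ik})$. By (\ref{fb}) and (\ref{B}), dropping the cross terms and replacing $F_{ij}$ by $1$ costs $O(g^2)$. By (\ref{tau}), the integral in (\ref{id}) is therefore
\begin{equation}
2\pi g\sum_{i<j}P_{ij}(0)+O(g\epsilon).
\label{int}
\end{equation}

We can now count the eigenvalues. Since $H_0-E\le0$ on ${\cal L}$, the first term on the right of (\ref{id}) is at most $|\langle(1-F^2)\phi|H_0-E|\phi\rangle|$. This is $O(g)$ by the Schwarz inequality and (\ref{B}). The min-max principle and $H\ge H_0$ then show that every eigenvalue up to $E$ is raised by an amount between $0$ and $Cg$, which we may take to be below $1/4$. So $H$ has exactly as many eigenvalues in $[E,E+1/4]$ as $H_0$ has at $E$. All its other eigenvalues are at least $3/4$ away from $E$.

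From here on let $H_0\phi=E\phi$. Then (\ref{id}) and (\ref{int}) read
\begin{equation}
\langle F\phi|H-E|F\phi\rangle=g\langle\phi|W|\phi\rangle+O(g\epsilon).
\label{diag}
\end{equation}
It remains to show that $F\phi$ is nearly an eigenstate. Take any $\Psi$ of finite energy, subtract $\langle F\Psi|H_0-E|\phi\rangle=0$, and use (\ref{scat}) in each relative coordinate. With $\nabla_{ij}=(\nabla_i-\nabla_j)/2$, this gives
\begin{equation}
\langle\Psi|H-E|F\phi\rangle=\sum_{i<j}\Big[g\!\int_{r_{ij}=1}\!F_{ij}\Psi^*\phi
-\!\int\!\Psi^*\phi\,\nabla f(r_{ij})\cdot\nabla_{ij}F_{ij}\Big]
-\!\int\!\Psi^*\,\nabla F\cdot\nabla\phi .
\label{res}
\end{equation}
The two-dimensional trace and Sobolev inequalities bound both $\int_{r_{ij}=1}|\Psi|^2$ and $\int_{r_{ij}<1}|\Psi|^2/r_{ij}$ by a constant times $\langle\Psi|H_0|\Psi\rangle$. We apply the Schwarz inequality to each term of (\ref{res}), using (\ref{fb}) and (\ref{B}). In the last term the factor $1/r_{ij}$ is shared equally between $\Psi$ and $\nabla\phi$. In the middle term we give $|\phi|^2$ the weight $(r_{ij}r_{ik})^{-3/2}$, and $|\Psi|^2$ the weight $(r_{ij}r_{ik})^{-1/2}\le(r_{ij}^{-1}+r_{ik}^{-1})/2$. The result is
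\begin{equation}
|\langle\Psi|H-E|F\phi\rangle|\le Cg\,\langle\Psi|H_0|\Psi\rangle^{1/2}.
\label{res2}
\end{equation}

Let $\Pi$ be the spectral projector of $H$ for $[E,E+1/4]$. Put $\chi=(1-\Pi)F\phi$ and $\eta=\langle\chi|\,|H-E|\,|\chi\rangle$. For states in the range of $1-\Pi$ we have $H_0\le H\le C|H-E|$. Choosing $\Psi={\rm sgn}(H-E)\chi$ in (\ref{res2}) gives $\eta\le Cg\sqrt\eta$, so that $\eta$ and $\|\chi\|^2$ are $O(g^2)$. Hence $\Pi F\phi$ has squared norm $1+O(g)$, and (\ref{diag}) still holds with $\Pi F\phi$ in place of $F\phi$. The map $\phi\mapsto\Pi F\phi$ is thus a bijection onto the range of $\Pi$, and the min-max principle yields (\ref{red}).

\subsection{The interaction between two shells}

Define an operator $Q$ on ${\cal V}_k\otimes{\cal V}_{k'}$ by
\begin{equation}
\langle A|Q|A\rangle=2\pi\int|A(\br,\br)|^2\,d^2r .
\end{equation}
We show that its eigenvalues are squares of Wigner's $d$-functions,
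\begin{equation}
w=\big[d^J_{mm'}(\pi/2)\big]^2,\qquad m'=\frac{k-k'}2 .
\label{pair}
\end{equation}
There is one for each $J=|m'|,|m'|+1,\dots,(k+k')/2-1$ and each $m=-J,\dots,J$. The corresponding eigenvector has orbital angular momentum $2m$.

Introduce ${\bf X}=(\br_1+\br_2)/\sqrt2$ and $\by=(\br_1-\br_2)/\sqrt2$. Let $\tilde A(\bq,\by)$ be the unitary Fourier transform of $A$ in ${\bf X}$ alone. Then
\begin{equation}
\langle A|Q|A\rangle=\pi\int|\tilde A(\bq,0)|^2\,d^2q .
\label{plane}
\end{equation}
The sum $h_1+h_2$ remains an isotropic oscillator in the four variables $(\bq,\by)$. The difference $h_1-h_2={\bf p}_X\cdot{\bf p}_y+{\bf X}\cdot\by$ becomes $\bq\cdot{\bf p}_y-\by\cdot{\bf p}_q$, which generates the rotation of $\bq$ into $\by$. We may therefore use hyperspherical coordinates,
\begin{equation}
\varrho^2=q^2+y^2,\qquad
U=\frac1\varrho\begin{pmatrix}q_1+iq_2&y_1+iy_2\\-y_1+iy_2&q_1-iq_2\end{pmatrix}\in SU(2).
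\end{equation}

The harmonics of degree $2J$ on the three-sphere are the entries of the spin-$J$ rotation matrix ${\cal D}^J(U)$. The orbital angular momentum generates left multiplication of $U$ by $e^{i\theta\sigma_z}$, while $h_1-h_2$ generates right multiplication by $e^{i\theta\sigma_y}$. Choose $U_0\in SU(2)$ with $U_0^{-1}\sigma_yU_0=\sigma_z$ to be a rotation through $\pi/2$ about the $x$ axis. The states with $h_1\pm h_2=k\pm k'$ then have the orthonormal basis
\begin{equation}
\tilde A_{Jm}={\cal R}_J(\varrho)\sqrt{\frac{2J+1}{2\pi^2}}\;{\cal D}^J_{mm'}(UU_0),\qquad
{\cal R}_J\propto\varrho^{2J}e^{-\varrho^2/2}L^{(2J+1)}_{n_J}(\varrho^2).
\label{basis}
\end{equation}
Here $L_n^{(s)}$ is a Laguerre polynomial, $n_J=(k+k')/2-1-J$, and $\int{\cal R}_J^2\varrho^3d\varrho=1$.

On the plane $\by=0$ the matrix $U$ is diagonal. Up to a constant phase, ${\cal D}^J_{mm'}(UU_0)$ there equals $e^{2im\varphi}d^J_{mm'}(\pi/2)$, where $\varphi$ is the polar angle of $\bq$. So $Q$ is diagonal in $m$. It is also diagonal in $J$, because
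\begin{equation}
\int_0^\infty{\cal R}_J{\cal R}_{J'}\,\varrho\,d\varrho=\frac{\delta_{JJ'}}{2J+1}.
\label{PS}
\end{equation}
This is the oscillator form of the Pasternack-Sternheimer relation for hydrogen~\cite{PS}. To check it for $J>J'$, put $t=\varrho^2$. The integrand is then $e^{-t}t^{2J'+1}L^{(2J'+1)}_{n_{J'}}$ times the polynomial $t^{J-J'-1}L_{n_J}^{(2J+1)}$. The latter has degree $n_{J'}-1$, so the integral vanishes. For $J=J'$, put $s=2J+1$ and expand $L_n^{(s)}=\sum_{i\le n}L_i^{(s-1)}$. This gives $\int e^{-t}t^{s-1}[L_n^{(s)}]^2dt=\Gamma(n+s+1)/(s\,n!)$, which is $1/s$ times the normalisation integral. Inserting (\ref{basis}) and (\ref{PS}) in (\ref{plane}), all the prefactors cancel and we obtain (\ref{pair}).

Three consequences will be needed. First, the matrix $d^J$ is orthogonal, so each value of $J$ contributes $1$ to the trace of $Q$. There are $\min(k,k')$ such values, and so
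\begin{equation}
2\pi\int\rho_k\rho_{k'}\,d^2r=\min(k,k').
\label{min}
\end{equation}
Summed over filled shells, this is the identity of Brack and van Zyl~\cite{BvZ}.

The other two follow from the standard expression
\[
\big[d^J_{mm'}(\pi/2)\big]^2=\frac{(J+m)!\,(J-m)!}{4^J(J+m')!\,(J-m')!}
\Big(\text{coefficient of $t^{J-m}$ in }(1+t)^{J+m'}(1-t)^{J-m'}\Big)^2 .
\]
Write $b_u=4^{-u}\binom{2u}{u}$. For $k=k'$ the polynomial is $(1-t^2)^J$. The eigenvalue vanishes unless $J+m=2u$ and $J-m=2v$ are even, in which case
\begin{equation}
w=b_ub_v,\qquad u,v\ge0,\quad u+v\le k-1 .
\label{same}
\end{equation}
There are $k(k+1)/2$ of these, and $Q$ annihilates antisymmetric functions. Thus (\ref{same}) is the complete spectrum on symmetric functions, that is, on spin singlets. Induction on $u$ gives $b_u^2\ge1/(4u+1)$, so that each of these eigenvalues is at least $1/(2k-1)$.

For $k=k'+1$ the polynomial is $(1+t)(1-t^2)^{J-1/2}$. One of the numbers $J\pm m$ is odd, say $2u+1$, and the other is even, say $2v$. We find
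\begin{equation}
w_{uv}=\frac{2u+1}{2(u+v+1)}\,b_ub_v,\qquad u,v\ge0,\quad u+v\le k'-1 .
\label{adj}
\end{equation}
Each occurs twice, with angular momenta $\pm(2u+1-2v)$.

\subsection{The ground state}

Write $N=M(M+1)+n$, with $M$ filled shells and $0\le n\le2K$ particles in the shell $K=M+1$. The unperturbed energy, and the largest spin compatible with it, are
\[
E^{(0)}=\tfrac13M(M+1)(2M+1)+nK,\qquad S_0=\tfrac12\min(n,2K-n).
\]
We show that for $C\epsilon\le1$ every ground state of $H$ has total spin $S_0$, and that its energy is
\begin{equation}
E_0(N)=E^{(0)}+g\big(\tfrac12E^{(0)}-S_0\big)+O(g\epsilon).
\label{gs}
\end{equation}

We first need the field of the filled shells. For $k\le M+1$ it is a multiple of the identity:
\begin{equation}
2\pi\sum_{k'\le M}\rho_{k'}=M-\frac{k-1}2\qquad\text{as an operator on }{\cal V}_k .
\label{core}
\end{equation}
The absence of splitting was noted in Refs.~\cite{YK,ZBSB}, and we include a short derivation to fix the range of $k$. The field is diagonal in the orbitals with circular quanta $n_++n_-=k-1$, since these have different angular momenta. With $t=q^2/2$, the density of such an orbital has Fourier transform $e^{-t/2}L_{n_+}(t/2)L_{n_-}(t/2)$. Summing over the filled shells gives $e^{-t/2}L^{(2)}_{M-1}(t)$. The diagonal element is therefore
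\[
\int_0^\infty e^{-t}L^{(2)}_{M-1}(t)\,L_{n_+}(t/2)L_{n_-}(t/2)\,dt .
\]
By the Laguerre generating function, $\int e^{-t}t^sL_{M-1}^{(2)}dt$ is the coefficient of $z^{M-1}$ in $s!\,(1-z)^{s-2}$. It equals $M$ for $s=0$, $1$ for $s=1$, and $0$ for $2\le s\le M$. The product $L_{n_+}(t/2)L_{n_-}(t/2)=1-(k-1)t/2+\dots$ has degree $k-1\le M$, and (\ref{core}) follows. Subtracting (\ref{core}) for $M=K-1$ from (\ref{core}) for $M=K$ shows also that $2\pi\rho_K=1$ on ${\cal V}_K$.

On the lowest level of $H_0$, Eqs.~(\ref{min}) and (\ref{core}) give
\begin{equation}
W=\sum_{k,k'\le M}\min(k,k')+\frac{nM}2+W_K=\frac{E^{(0)}-n}2+W_K ,
\label{split}
\end{equation}
where $W_K=\sum_{i<j}Q_{ij}$ acts among the $n$ valence particles. By (\ref{same}), $Q_{ij}$ vanishes on triplets and is at least $1/(2K-1)$ on singlets. The singlet projector is $1/4-{\bf s}_i\cdot{\bf s}_j$, so that on states of total spin $S$
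\begin{equation}
W_K\ge\frac{\frac n2(\frac n2+1)-S(S+1)}{2(2K-1)} .
\label{hund}
\end{equation}
Let $n\le K$. Then $W_K=0$ on the states with $S=n/2=S_0$, in which every pair is a triplet. On all other states $W_K\ge S_0/(2K-1)$. This is the mechanism of flat-band ferromagnetism~\cite{MT}. It works here at every filling because no eigenvalue in (\ref{same}) vanishes.

For $n>K$ we take real orbitals and exchange creation and annihilation operators in the valence shell. This preserves $S$, and replaces the valence density $\hat n_\sigma$ by $\rho_K-\hat n_\sigma$. Since $2\pi\rho_K=1$ on ${\cal V}_K$, the operator $W_K$ for $n$ particles becomes $n-K$ plus the same operator for $2K-n$ particles.

In both cases the lowest eigenvalue of $W$ is $E^{(0)}/2-S_0$, and the states of lower spin lie higher by at least $S_0/(2K-1)$. Equation (\ref{red}) now gives (\ref{gs}). For $C\epsilon\le1$ this spin gap exceeds the error, while all states from higher levels of $H_0$ have energy at least $E^{(0)}+1$. Hund's first rule is thus proved for every $N$.

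The same formulae give some complete sets of valence excitations. For $n=2$ the singlets lie at $g\,b_ub_v$ above the ground state, to first order. For $n=K$, the particle-hole exchange applied to the up spins alone turns $W_K$ into $1-Q$ on states with one reversed spin. The spin-wave energies are therefore $g(1-[d^J_{m0}(\pi/2)]^2)$ with $1\le J\le K-1$.

\subsection{The excited states of a closed shell}

Let $N=M(M+1)$. The first excited level of $H_0$ contains $4M(M+1)$ states, with a particle in shell $M+1$ and a hole in shell $M$. We show that their excitation energies are
\begin{equation}
E-E_0=1-\frac g2\pm g\,w_{uv}+O(g\epsilon),\qquad u,v\ge0,\quad u+v\le M-1 .
\label{band}
\end{equation}
The upper sign is for singlets and the lower for triplets, $w_{uv}$ is given by (\ref{adj}), and each level occurs with the angular momenta $\pm(2u+1-2v)$.

By spin symmetry it suffices to take $S_z=0$. With real orbitals $\psi_i\in{\cal V}_{M+1}$ and $\psi_j\in{\cal V}_M$, put
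\[
|A,\sigma\rangle=\sum_{ij}A_{ij}c^\dagger_{i\sigma}c_{j\sigma}|0\rangle,\qquad
A(\br_1,\br_2)=\sum_{ij}A_{ij}\psi_i(\br_1)\psi_j(\br_2),
\]
where $|0\rangle$ is the closed shell. The state and the function transform alike under rotations. Between two states with the same $\sigma$, the opposite spin is unexcited and acts only through the field (\ref{core}). This field is lower by $1/2$ in shell $M+1$ than in shell $M$. Between opposite values of $\sigma$, the operator (\ref{W}) couples the two transition densities $\langle0|\hat n_\sigma(\br)|A,\sigma\rangle=A(\br,\br)$. In the spin index we thus have
\begin{equation}
W=\frac{E^{(0)}}2-\frac12+\begin{pmatrix}0&Q\\Q&0\end{pmatrix}.
\end{equation}
The combinations $|A,\up\rangle\pm|A,\dn\rangle$ are the singlet and the triplet. Equations (\ref{adj}), (\ref{red}) and (\ref{gs}) now give (\ref{band}).

The first-order energies do not depend on $N$. Filling a further shell adds new levels and leaves the old ones in place, as shown in Table~\ref{tab}. The largest eigenvalue is $w_{00}=1/2$, since $b_ub_v\le1/2$ otherwise. Its singlet is the centre-of-mass mode, which stays at the trap frequency as it must. Its triplet is the lowest excitation, so that \emph{every closed shell has the gap} $1-g+O(g\epsilon)$. By (\ref{min}), the mean of the eigenvalues $w_{uv}$ is $1/(M+1)$. For large $M$ most levels therefore lie near $1-g/2$. This agrees to first order with the spacing $1/\sqrt\alpha$ found numerically for the HF levels in Ref.~\cite{SBLM}.

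\section{The Quasi-particle Spectrum}

We can now test the spectrum proposed in Ref.~\cite{SBLM}. For a closed shell it gives the energy $\sqrt\alpha E^{(0)}-(\sqrt\alpha-1)N$. This lies below (\ref{gs}) by $gN/2$ at first order, so the proposed finite-$N$ lowering is absent. It was also proposed that the interaction leaves the excitation energies unchanged. In the band (\ref{band}), this is true only of the centre-of-mass mode.

A different quasi-particle spectrum does reproduce the thermodynamics. Following Mashkevich~\cite{Mash}, we divide the orbitals into ladders labelled by $\lambda=n_-=0,1,2,\dots$. Ladder $\lambda$ contains one orbital from each shell $k>\lambda$. Within a ladder, a particle excludes one state for its own spin and $g$ states for the opposite spin. Different ladders are independent. If ladder $\lambda$ holds $\nu_{\lambda\sigma}$ particles of spin $\sigma$, the energy of a configuration with unperturbed energy $E$ is
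\begin{equation}
E^{qp}=E+g\sum_\lambda\nu_{\lambda\up}\nu_{\lambda\dn}.
\label{qp}
\end{equation}
This is an ideal gas with Haldane's statistics matrix $\left(\begin{smallmatrix}1&g\\g&1\end{smallmatrix}\right)$, whose row sum is $\alpha$.

Its relation to the TF result is direct. At temperature $T$, the free energy of $\nu$ fermions of one spin on ladder $\lambda$ is $\lambda\nu+\nu(\nu+1)/2+T\sum_{j\le\nu}\ln(1-e^{-j/T})$. Let $\mu$ be the free energy needed to add the last particle to a ladder with $\nu$ particles of each spin. Then
\begin{equation}
\mu-\lambda=\alpha\nu+T\ln(1-e^{-\nu/T}).
\end{equation}
This is the local Wu equation of Ref.~\cite{SBLM}, with the trapping potential replaced by the integer $\lambda$.

We now show that, for every $N$ and $T>0$, the exact canonical partition function obeys
\begin{equation}
\Big|{\rm Tr}\,e^{-H/T}-\sum_{\rm configurations}e^{-E^{qp}/T}\Big|\le B(N,T)\,g\epsilon ,
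\label{Z}
\end{equation}
where $B$ does not depend on the potential.

Consider all Slater determinants with given shell occupation numbers $N_{k\sigma}$. Each orbital of shell $k$ is occupied by spin $\sigma$ in a fraction $N_{k\sigma}/k$ of them, and the two spins are independent. By (\ref{W}) and (\ref{min}), the mean of the diagonal elements of $W$ is
\begin{equation}
\sum_{k,k'}\min(k,k')\,\frac{N_{k\up}}k\,\frac{N_{k'\dn}}{k'} .
\end{equation}
The shells $k$ and $k'$ have exactly $\min(k,k')$ ladders in common. The same expression is therefore the mean of $\sum_\lambda\nu_{\lambda\up}\nu_{\lambda\dn}$. Summing over the occupation numbers that belong to a level $E$ of $H_0$, we obtain the exact sum rule
\begin{equation}
g\sum_jW_j=\sum_{\rm configurations}(E^{qp}-E).
\label{sum}
\end{equation}
By (\ref{red}), the exact levels that emerge from $E$ thus have the same centroid as the quasi-particle levels, up to $O(g\epsilon)$.

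Let $\Omega_E$ be the degeneracy of $E$. If $Cg\le1$, we expand both Boltzmann factors about $e^{-E/T}$. The terms of first order cancel by (\ref{sum}). The level therefore contributes at most $(T^{-1}+T^{-2})\,\Omega_Ee^{-E/T}Cg\epsilon$ to the left side of (\ref{Z}). If instead $Cg>1$, we use only that both sets of energies are at least $E$. The contribution is then at most $\Omega_Ee^{-E/T}\le\Omega_Ee^{-E/T}C^2g^2$. At fixed $N$, both $\Omega_E$ and $C$ are polynomially bounded in $E$. The sum over $E$ converges, which proves (\ref{Z}).

The equivalence has two limits. First, it does not hold level by level. The shifts in (\ref{qp}) are integer multiples of $g$, and for $N\ge6$ those in Table~\ref{tab} are not. Second, it does not extend to order $g^2$. For two hard discs, the known zero-range solution~\cite{Busch} shifts the $s$-wave level with $n_r$ radial nodes by
\[
g+\tfrac12g^2\big[\psi(n_r+1)+{\rm const}\big]+\dots,
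\]
where $\psi$ is the digamma function. This depends on $n_r$, whereas (\ref{qp}) gives all shifted two-body states the same shift. No redefinition of $\alpha$ can remove the difference at all temperatures.

To conclude, trapped fermions with any short-range repulsion have the thermodynamics of an ideal exclusion gas to first order in $\alpha-1=1/\ln(1/a)$. This holds for every particle number and temperature, with no appeal to a mean field or a local density. To the same order, the ground-state energy is now known for all $N$, and the first excited band for all closed shells, and the ground state obeys Hund's first rule. The formulae for individual levels require $\epsilon$ to be smaller than an inverse power of $N$. They make no claim about the limit of large $N$ at fixed $\alpha$.

\begin{table}[h]
\caption{One-quantum excitations of closed shells, from Eqs.~(\ref{adj}) and (\ref{band}). The excitation energy is $1+xg+O(g\epsilon)$, with $x$ given in the last two columns. Each row occurs with orbital angular momenta $\pm\ell$, in every closed shell with $N\ge N_{\min}$. The list is complete for $N\le20$.}
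\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$N_{\min}$&$(u,v)$&$\ell$&$w_{uv}$&singlet&triplet\\
\hline
2&(0,0)&1&$1/2$&$0$&$-1$\\
6&(1,0)&3&$3/8$&$-1/8$&$-7/8$\\
6&(0,1)&1&$1/8$&$-3/8$&$-5/8$\\
12&(2,0)&5&$5/16$&$-3/16$&$-13/16$\\
12&(1,1)&1&$1/8$&$-3/8$&$-5/8$\\
12&(0,2)&3&$1/16$&$-7/16$&$-9/16$\\
20&(3,0)&7&$35/128$&$-29/128$&$-99/128$\\
20&(2,1)&3&$15/128$&$-49/128$&$-79/128$\\
20&(1,2)&1&$9/128$&$-55/128$&$-73/128$\\
20&(0,3)&5&$5/128$&$-59/128$&$-69/128$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 67}, 937 (1991).
\bibitem{Wu} Y.-S. Wu, Phys. Rev. Lett. {\bf 73}, 922 (1994).
\bibitem{MS} M. V. N. Murthy and R. Shankar, Phys. Rev. Lett. {\bf 73}, 3331 (1994).
\bibitem{BMS} R. K. Bhaduri, M. V. N. Murthy and M. K. Srivastava, Phys. Rev. Lett. {\bf 76}, 165 (1996).
\bibitem{SBLM} M. K. Srivastava, R. K. Bhaduri, J. Law and M. V. N. Murthy, arXiv:cond-mat/9902158.
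\bibitem{HLV} T. H. Hansson, J. M. Leinaas and S. Viefers, Phys. Rev. Lett. {\bf 86}, 2930 (2001); see also arXiv:cond-mat/0108328.
\bibitem{Mash} S. Mashkevich, arXiv:hep-th/9611048, Sec.~V.
\bibitem{BvZ} M. Brack and B. P. van Zyl, Phys. Rev. Lett. {\bf 86}, 1574 (2001).
\bibitem{YK} H. Yoshimoto and S. Kurihara, arXiv:cond-mat/0210198.
\bibitem{LSA} P. Le Doussal, N. R. Smith and N. Argaman, arXiv:2311.09013.
\bibitem{ZBSB} B. P. van Zyl, R. K. Bhaduri, A. Suzuki and M. Brack, Phys. Rev. A {\bf 67}, 023609 (2003).
\bibitem{Ogren} M. \"Ogren, K. K\"arkk\"ainen, Y. Yu and S. M. Reimann, arXiv:cond-mat/0702600.
\bibitem{Rontani} M. Rontani, J. R. Armstrong, Y. Yu, S. \AA berg and S. M. Reimann, Phys. Rev. Lett. {\bf 102}, 060401 (2009).
\bibitem{BH} V. Bekassy and J. Hofmann, Phys. Rev. Lett. {\bf 128}, 193401 (2022).
\bibitem{LSS} E. H. Lieb, R. Seiringer and J. P. Solovej, Phys. Rev. A {\bf 71}, 053605 (2005).
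\bibitem{HSS} C. Hainzl, F. Saxler and R. Seiringer, arXiv:2606.03356.
\bibitem{LY} E. H. Lieb and J. Yngvason, J. Stat. Phys. {\bf 103}, 509 (2001).
\bibitem{PS} S. Pasternack and R. M. Sternheimer, J. Math. Phys. {\bf 3}, 1280 (1962).
\bibitem{MT} A. Mielke, J. Phys. A {\bf 24}, L73 (1991); H. Tasaki, Phys. Rev. Lett. {\bf 69}, 1608 (1992).
\bibitem{Busch} T. Busch, B.-G. Englert, K. Rz\k{a}\.zewski and M. Wilkens, Found. Phys. {\bf 28}, 549 (1998).
\end{thebibliography}

\end{document}
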